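# Defect branes at finite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much supersymmetry a finite-energy system of defect branes can preserve in maximal supergravity, for every dimension $3\le D\le10$. To each static system, supersymmetric or not, we attach a central charge $Z\in\mathfrak{so}(16)$. Its eigenvalues bound the deficit angle from below, and those that saturate the bound count the Killing spinors. A supersymmetric system on a compact transverse space must have 4, 8, 12 or 16 supercharges. On a non-compact one, 2, 6 and 10 are possible as well. We realize every allowed case with elementary branes whose monodromies lie in the integral U-duality group. The cases with 6, 10 and 12 supercharges had been excluded in the literature. We also prove a sharp mass gap.

## 1. Introduction

A brane with two transverse directions curves the whole transverse plane, and it carries its charge as a U-duality monodromy. Bergshoeff, Ortín and Riccioni [1] classified the single half-supersymmetric branes of this kind, which they called defect branes. For a duality group $G$ there are $\dim G-\operatorname{rank}G$ of them, twice the number of corresponding central charges. None has finite energy by itself. It was assumed in [1] that they can be combined into finite-energy systems, as seven-branes can [2,3]. The link with central charges remained a matter of counting, because the solutions are not asymptotically flat.

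Particular global solutions are known, mostly from fibrations of elliptic curves and abelian surfaces [4–6]. Bound states and their central charges have been studied with group theory [7], and the cases $D=7,8,9$ were analysed in [8]. The most general result is the local classification of de Boer, Mayerson and Shigemori [9]. They found the fractions $\frac12,\frac14,\frac18,\frac1{16}$ of supersymmetry and left multi-centre solutions open. Moutsopoulos [10] argued further that six supercharges imply eight.

In this paper we determine which fractions occur at finite energy. We allow any number of mutually non-local branes, with arbitrary unipotent monodromies. We call a system *closed* if its transverse space is compact, and *open* if it ends in a cone or a cylinder. The result is Table 1. It differs from the local list in two ways. The fractions $\frac38,\frac5{16},\frac3{16}$ do occur, while $\frac1{16}$ cannot occur for a closed system.

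| $D$ | closed | open |
|---|---|---|
| IIB, 9 | 16 | 16 |
| 8, 7 | 8, 16 | 8, 16 |
| 6, 5 | 4, 8, 12, 16 | 4, 8, 12, 16 |
| 4, 3 | 4, 8, 12, 16 | 2, 4, 6, 8, 10, 12, 16 |

*Table 1. The possible non-zero numbers of supercharges. No other value occurs, even for monodromies in $G(\mathbb R)$. Every entry occurs for a system of elementary branes with monodromies in $G(\mathbb Z)$.*

The restrictions follow from a BPS bound for the deficit angle. An abelian precursor is the equality between mass and holonomy found by Howe, Izquierdo, Papadopoulos and Townsend [11]. Our mathematical tools are Simpson's theory of harmonic bundles [12] and Grothendieck's splitting of bundles on the sphere [13].

Section 2 defines the configurations and states the results we take from [12]. Section 3 constructs the central charge and proves the bound. Section 4 derives the restrictions in Table 1 and the mass gap. Section 5 constructs a solution for every entry, and Section 6 contains our conclusions.

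## 2. Finite-energy configurations

We excite only the metric and the scalars, with
$$ds^2=\eta_{\mu\nu}dx^\mu dx^\nu+e^{U}dz\,d\bar z ,\tag{1}$$
where all fields depend on $z,\bar z$ alone. Reduction over the worldvolume embeds $G$ in $E_{8(8)}$ and leaves $U$ unchanged. We may therefore work in $D=3$.

For a coset representative $\mathcal V$ write $\mathcal V^{-1}\partial\mathcal V=Q+P$. Here $Q\in\mathfrak{so}(16,\mathbb C)$, and $P$ lies in the complex chiral spinor representation $S=\mathbf{128}$. Put $\nabla=\partial+Q$. Let $(\,,)$ be the invariant form for which roots have squared length two, and let $|P|^2=(P,\bar P)$. The field equations and Bianchi identities are
$$\bar\nabla P=0,\qquad[\nabla,\bar\nabla]=-[P,\bar P],\qquad(P,P)=0,\qquad\partial\bar\partial U=-|P|^2 .\tag{2}$$
For the D7-brane this normalization gives $|P|^2=|\partial\tau|^2/4\tau_2^2$.

Let $V$ be the complex bundle associated with the $\mathbf{16}$. We also write $(\,,)$ for its Euclidean bilinear form, and take $\{\gamma(x),\gamma(y)\}=(x,y)$. Combine the two components of the supersymmetry parameter into the section $\zeta=e^{U/4}(\epsilon_1+i\epsilon_2)$ of $V$. The Killing spinor equations are [9, eqs. (35), (36)]
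$$\bar\nabla\zeta=0,\qquad(\nabla-\tfrac12\partial U)\zeta=0,\qquad\gamma(\bar\zeta)P=0 .\tag{3}$$
If they have $k$ independent complex solutions, there are $2k$ supercharges.

A **configuration** is a solution of (2) on $\mathbb C\setminus\{z_1,\dots,z_n\}$, with $P\not\equiv0$ and monodromy in $G$, that satisfies three conditions.

1. The energy $\int|P|^2dx\,dy$ is finite, where $z=x+iy$.
2. At each core $z_i$ the monodromy is unipotent and there is no conical deficit, i.e. $U=o(\log|z-z_i|)$.
3. At infinity, $U=-(\delta/\pi)\log|z|+o(\log|z|)$ for a constant $\delta$, the deficit angle.

Condition 2 holds for the branes of [1] and for stacks of them. A core is *elementary* if its monodromy is conjugate in $G(\mathbb Z)$ to $\exp(\pm E_\alpha)$, with $E_\alpha$ a Chevalley root generator.

Integrating the last equation of (2) gives $\delta=2\int|P|^2dx\,dy>0$. The same positivity of the curvature excludes transverse surfaces of higher genus, by Gauss–Bonnet. A configuration is *open* if $\delta\le2\pi$. It is *closed* if it extends smoothly over $z=\infty$. In that case $\delta=4\pi$, and the total monodromy, taken around a large circle, is trivial.

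The first two equations of (2) say that the adjoint bundle $\Lambda^2V\oplus S$ is a harmonic bundle with Higgs field $\theta=\operatorname{ad}P\,dz$. Let $t$ be a local coordinate at a puncture. We call a quantity *subpolynomial* if it is $O(|t|^{-\varepsilon})$ for every $\varepsilon>0$. We use four results of Simpson [12].

**(S1)** If the eigenvalues of $\theta(\partial_t)$ are $O(|t|^{-1+\varepsilon})$ for some $\varepsilon>0$, then $|\theta(\partial_t)|\le C/(|t|\,|\log|t||)$.

**(S2)** A Hermitian holomorphic bundle with curvature $O(|t|^{-2}|\log|t||^{-2})$ has an *adapted* holomorphic frame $s_j$ near the puncture. This means that, for some real numbers $w_j$, the frame $|t|^{-w_j}s_j$ and its dual are subpolynomial. The $w_j$ modulo integers are called the weights.

**(S3)** In the situation of (S1), the monodromy has eigenvalues $e^{2\pi iw_j}$, for a fixed convention of orientation. If the weights vanish, its logarithm has the same Jordan type as the residue of $\theta$.

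**(S4)** Take an algebraic bundle on the punctured sphere with prescribed growth exponents and a nilpotent logarithmic Higgs field. Suppose that it has degree zero and is stable, meaning that every non-zero proper $\theta$-invariant subbundle has negative degree. Then it has a harmonic metric with the prescribed growth, unique up to scale, and the monodromy is irreducible.

For a bundle with an adapted frame on $\mathbb C$ that has exponent zero at the cores and grows like $|z|^{\nu_j}$ at infinity, the degree is $-\sum\nu_j$.

Finite energy implies the hypothesis of (S1) at every puncture, including infinity. Indeed, the $j$-th coefficient $a_j$ of the characteristic polynomial of $\theta(\partial_t)$ is holomorphic, and $|a_j|^{2/j}$ is integrable. The mean value inequality gives $a_j=o(|t|^{-j})$, so $a_j$ has a pole of order less than $j$. By (2) and (S1), statement (S2) then applies to $V$ and $S$.

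## 3. Central charges

**BPS bound.** *Every configuration determines a central charge $Z\in\mathfrak{so}(16)$, up to conjugation. Write its skew eigenvalues as $m=(m_1,\dots,m_8)$, with $m_1\ge\dots\ge m_7\ge|m_8|$. Then:*

*(a) $\delta\ge4\pi m_1$.*

*(b) The number $k$ of complex Killing spinors equals the number of indices $j$ with $4\pi|m_j|=\delta$.*

*(c) In the $\mathbf{248}$, the total monodromy has the eigenvalues $e^{2\pi i\,\alpha\cdot m}$, where $\alpha$ runs over the roots of $E_8$, together with eight eigenvalues $1$.*

We first construct $Z$, then prove (c), and then (a) and (b).

### 3.1 Definition of the charge

The bundle $V$ is defined only up to a sign around each core. By (S3) and condition 2, the adjoint bundle has integer weights at $z_i$. Applied to $\Lambda^2V$, this shows that the weights of $V$ are either all integers or all half-odd integers. We choose the signs so that they are integers. The subpolynomial sections then extend $V$ holomorphically over the cores, and the bilinear form stays non-degenerate.

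The sections of $V$ over $\mathbb C$ with polynomial growth form a free $\mathbb C[z]$-module. Let $\nu(s)$ be the growth exponent of a section $s$ at infinity. By (S2) it takes values in finitely many cosets of $\mathbb Z$. The pairing $(s,s')$ is a polynomial of degree at most $\nu(s)+\nu(s')$.

The Gram determinant of a basis is a non-zero constant, so the sum of its exponents is non-negative. Choose a basis that minimizes this sum. Suppose that some of its vectors, with exponents congruent modulo $\mathbb Z$, had linearly dependent leading terms at infinity. We could then lower the largest of these exponents by adding polynomial multiples of the other vectors. Hence the basis is adapted, and its dual basis has the opposite exponents.

Let $f$ be a basis vector with the smallest exponent $-\mu\le0$, and let $f'$ be its dual, of exponent $\mu$. If $\mu>0$, then $(f,f)=0$. Subtracting $\frac12(f',f')f$ makes $f'$ null without raising its exponent. The projection
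$$s\mapsto s-(s,f')f-(s,f)f'$$
does not raise exponents either, so we can repeat the argument on the orthogonal complement. If $\mu=0$, all exponents vanish and the Gram matrix is constant.

This is Grothendieck's argument [13] with real exponents. It produces a holomorphic frame $f_{\pm j}$ on $\mathbb C$, subpolynomial at the cores, with
$$(f_j,f_{-l})=\delta_{jl},\qquad(f_j,f_l)=(f_{-j},f_{-l})=0,\qquad|f_{\pm j}|=|z|^{\mp m_j+o(1)} .\tag{4}$$
We label the frame so that it is positively oriented, and define $Z$ by these $m_j$.

In a unitary gauge the frame is a matrix $g\in SO(16,\mathbb C)$. The matrix $g$ is subpolynomial at the cores, and $g\,|z|^{\operatorname{diag}(m,-m)}$ is subpolynomial at infinity. The same holds for their lifts to ${\rm Spin}(16,\mathbb C)$ in any representation. Applying the lift to a Cartan–Weyl basis gives an adapted frame of the adjoint bundle, with exponents $-\alpha\cdot m$ and $0$ at infinity. This frame is single-valued, since a change of sign around a core would give $S$ half-odd weights there. Statement (c) now follows from (S3).

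The exponents of $V$ and $S$ can be read off from the dimensions of the spaces of sections with given growth. Therefore $m$ does not depend on the choice of frame.

### 3.2 The bound and the Killing spinors

For $\zeta\in V$ define $X\in\mathfrak{so}(16,\mathbb C)$ by $Xx=(\bar\zeta,x)\zeta-(\zeta,x)\bar\zeta$. On spinors it acts as $\gamma(\zeta)\gamma(\bar\zeta)-\frac12|\zeta|^2$. The invariant form on $\mathfrak{so}(16)$ is half the trace in $V$, so
$$([P,\bar P]\zeta,\bar\zeta)=([P,\bar P],X)=([X,P],\bar P)=|\gamma(\bar\zeta)P|^2-\tfrac12|P|^2|\zeta|^2 .\tag{5}$$
This identity also underlies the integrability condition of [9]. Here we apply it to an arbitrary holomorphic section $\zeta$. For $N=e^{-U/2}|\zeta|^2$, equations (2) and (5) give
$$\partial\bar\partial N=e^{-U/2}\Big(\big|(\nabla-\tfrac12\partial U)\zeta\big|^2+\big|\gamma(\bar\zeta)P\big|^2\Big).\tag{6}$$
By Cauchy–Schwarz, $|\partial N|^2$ is at most $N$ times the first term on the right. Hence $\log N$ is subharmonic.

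Take $\zeta=f_{\pm j}$. At a core, $\log N$ is bounded above by $o(|\log|z-z_i||)$, so it extends subharmonically to all of $\mathbb C$. At infinity,
$$\log N=2\Big(\frac{\delta}{4\pi}\mp m_j\Big)\log|z|+o(\log|z|).$$
By the maximum principle this cannot tend to $-\infty$, which proves (a). If the coefficient vanishes, Liouville's theorem for subharmonic functions makes $N$ constant. Both terms in (6) then vanish, and $f_{\pm j}$ is a Killing spinor.

Conversely, every solution of (3) has constant $N$. Consider the solutions on the universal cover. The holonomy around a core acts unitarily on them. An eigenvector with eigenvalue $e^{2\pi iw}\ne1$ has subpolynomial components in the frame (4), of the form $(z-z_i)^w$ times single-valued holomorphic functions. These components vanish at $z_i$ like a positive power, which contradicts the constancy of $N$.

Thus every Killing spinor is single-valued. In particular, no other choice of signs for the fermions gives new ones. The component of a Killing spinor along $f_{\pm j}$ is an entire function bounded by $|z|^{\pm m_j-\delta/4\pi+o(1)}$. By (a) it vanishes unless $\pm m_j=\delta/4\pi$, and in that case it is constant. This proves (b).

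## 4. Supersymmetric configurations

We now show that no values other than those of Table 1 occur. By (b) we have $k\le8$.

**Closed configurations.** The total monodromy is trivial, so by (c) the vector $m$ lies in the $E_8$ lattice. Its entries are either all half-odd, or all integers with even sum. Since $\delta=4\pi$, supersymmetry requires $m_1=1$. The entries are therefore $0$ or $\pm1$, and an even number of them are non-zero. Hence $k=2,4,6$ or $8$.

**Fourteen supercharges.** Suppose that there are seven Killing spinors. By the Clifford relations and (3), they span an isotropic subbundle $W$, which is parallel for $\nabla$. The orthogonal complement of $W\oplus\bar W$ is a sum of two parallel null lines.

A chiral spinor annihilated by $\gamma(\bar W)$ is unique up to scale. It is also annihilated by $\gamma(\bar u)$ for $u$ in one of the two lines, and the chirality determines which. By (5), the connection in (3) is flat on that line. This gives an eighth Killing spinor on the universal cover, which is single-valued by Section 3.2. So $k\neq7$.

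**Higher dimensions.** Inside $E_{8(8)}$, the group $G$ commutes with $SL(D-2,\mathbb R)$. The $\mathbf{16}$ is a sum of spinor representations of the compact subgroup ${\rm Spin}(D-2)$, and hence so is the space of Killing spinors. Therefore $k$ is divisible by 2 for $D=5,6$, by 4 for $D=7,8$, and by 8 for $D=9,10$. This completes the exclusions in Table 1.

Quantization of the brane charges has a further consequence.

**Mass gap.** *A supersymmetric configuration with monodromies in $G(\mathbb Z)$ has $\delta\ge\pi/3$. Equality requires 16 supercharges, and it is attained.*

Supersymmetry implies $m\ne0$. We claim that $|m|^2\ge\frac1{18}$. Suppose not. Then $|\alpha\cdot m|<\frac13$ for every root $\alpha$.

The total monodromy is an integer matrix whose eigenvalues have modulus one. They are therefore roots of unity, and their Galois conjugates are also eigenvalues. A primitive $p$-th root of unity has a conjugate with argument in $[2\pi/3,4\pi/3]$ unless $p=1,4,6,10$. To see this, use the exponent $(p-1)/2$ for odd $p$, the exponent $p/2-1$ for $4\mid p$, and the exponent $p/2-2$ for the remaining $p\geq14$. The case $p=2$ is immediate.

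Choose the positive roots so that $m$ is dominant. For each positive root we then have
$$\alpha\cdot m\in\{0,\tfrac1{10},\tfrac16,\tfrac14,\tfrac3{10}\}.$$
No member of this set is a sum of two non-zero members. Build the highest root by adding one simple root at a time, through a chain of positive roots. At most one step can increase $\alpha\cdot m$. But every simple root of $E_8$ occurs at least twice in the highest root. Hence $m=0$, a contradiction.

It follows that $m_1^2\ge|m|^2/8\ge1/144$, so $\delta\ge\pi/3$. Equality forces all $|m_j|=\frac1{12}$, and then $k=8$. The solution $X_2$ below attains the bound.

## 5. Monodromies and explicit solutions

All our solutions lie in subgroups ${\rm Spin}(d,d)\subset G$. We can use $d=2$ for $D\le8$, $d\le5$ for $D\le6$, and $d\le6$ for $D\le4$. In $E_{8(8)}$ each of these is conjugate to the standard subgroup of the T-duality group. Solutions in a single $SL(2,\mathbb R)$ also exist in IIB and in $D=9$.

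### 5.1 The construction

We start from a graded bundle $E=\bigoplus E^p$ with an explicit basis and a stable Higgs field $\theta$ that lowers $p$ by one. The basis has exponent zero at the cores. By (S4) there is a harmonic metric, and by uniqueness it makes the $E^p$ orthogonal. The flat connection then preserves the Hermitian form $h$ obtained by reversing the sign of the metric for odd $p$.

Regard $E$ as a real bundle and add a constant orthogonal complement. This gives scalars in $SO(d,d)/(SO(d)\times SO(d))$, with $|P|^2=\operatorname{tr}\theta\theta^\dagger$ and $(P,P)=0$. The last equation of (2) is solved by
$$U=\sum_pp\,\log\det(\text{metric on }E^p),\qquad\text{so that}\qquad\delta=2\pi\sum_pp\deg E^p .\tag{7}$$
Conditions 1–3 follow from (S1), (S3) and the prescribed growth. If the exponents at infinity are integers and $\theta$ is regular there, we apply (S4) without a puncture at infinity. The fields are then smooth there, apart from the factor $|z|^{-\delta/\pi}$ in $e^U$.

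Solutions in commuting subgroups can be superposed by adding $P$, $Q$ and $U$. We first translate them so that their cores are distinct.

To find $Z$, let $\pm\ell_j$ and $\pm r_j$ be the exponents of the two complexified $SO(d)$ bundles. In our examples at most three of the $\ell_j$ and three of the $r_j$ are non-zero. The $\mathbf{16}$ is the sum of a left and a right spinor of ${\rm Spin}(8)$. The exponents of $V$ are therefore
$$\tfrac12(\pm\ell_1\pm\ell_2\pm\ell_3),\qquad\tfrac12(\pm r_1\pm r_2\pm r_3).\tag{8}$$

The following criterion ensures that the charges are elementary. Let $\mathcal O=\mathbb Z[\omega]$ be the ring of integers of an imaginary quadratic field. Let $\Omega=\pm ih$, linear in its first argument. Suppose that the brane monodromies are
$$T_jx=x\pm\Omega(x,u_j)\,u_j ,\tag{9}$$
with $u_j$ null. Suppose also that the $u_j$ span an $\mathcal O$-lattice $M$ on which $\Omega$ takes values in $\mathcal O$, and that each $u_j$ belongs to a basis of $M$.

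Define $x\cdot y$ as the coefficient of $\omega$ in $\Omega(x,y)$. This form is symmetric and integral. It is even, because $M$ is generated over $\mathbb Z$ by the null vectors $u_j$ and $\omega u_j$. One has
$$\Omega(x,u)\,u=(x\cdot u)\,\omega u-(x\cdot\omega u)\,u .\tag{10}$$
If $M$ embeds primitively in the even unimodular lattice $II_{d,d}$, formula (10) extends $T_j$ to that lattice. The plane spanned by $u_j$ and $\omega u_j$ is primitive and isotropic, so it is spanned by two null vectors of a standard hyperbolic basis. In that basis $T_j$ is a unit shift of one component of the $B$-field. Thus $T_j$ is elementary.

An even lattice of rank $s$ embeds primitively in $II_{s,s}$. To see this, send its basis vectors to $v_i+\sum_jg_{ij}v_j^*$, where $v_i,v_i^*$ is a hyperbolic basis and $g+g^T$ is the Gram matrix. Moreover, if $\Omega(x,u_0)=1$ for some $x\in M$, then $\mathcal Ou_0+\mathcal Ox$ splits off as a copy of $II_{2,2}$. In that case we can take
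$$d=2\operatorname{rank}E-2 .\tag{11}$$

### 5.2 Branes on a regular polygon

Choose integers $0<c_1<\dots<c_q<n$ and positive numbers $b_1,\dots,b_q$ with sum $\lambda$, such that
$$c_j+b_j<c_{j+1},\qquad c_q+b_q+\lambda<n .\tag{12}$$
Let $E^1=\langle e_0\rangle$ and $E^0=\langle e_1,\dots,e_q\rangle$, with
$$\theta e_0=\sum_{j=1}^q\frac{z^{c_j-1}dz}{z^n-1}\,e_j,\qquad|e_0|\sim|z|^{-\lambda},\qquad|e_j|\sim|z|^{b_j}.\tag{13}$$
The last inequality in (12) makes $\theta$ logarithmic at infinity, and regular there if the $b_j$ are integers. By (7), $\delta=2\pi\lambda$. In (8) we have $\ell=(\lambda)$ and $r=(b_1,\dots,b_q)$.

To check stability, note first that subbundles of $E^0$ have negative degree. Any other proper invariant subbundle $F$ contains the image line $I$ of $\theta$. Its annihilator has the same degree as $F$ and injects into $(E^0/I)^*$. This last bundle has the adapted basis $z^{c_{j+1}-c_j}e_j^*-e_{j+1}^*$, whose exponents $c_{j+1}-c_j-b_j$ are positive. Hence $\deg F<0$.

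By uniqueness, the solution is invariant under rotation by $2\pi/n$. It descends to the plane $w=z^n$, with frame $e_0,\ z^{c_j}e_j$. Let $A$ and $B$ be the monodromies around a small and a large circle in this plane. Then $B=TA$, where $T$ is the monodromy at $w=1$. By (S3), $T$ is unipotent and $T-1$ has rank one. Up to simultaneous complex conjugation, the eigenvalues are
$$A:\ 1,\ e^{2\pi ic_j/n};\qquad B:\ e^{-2\pi i\lambda/n},\ e^{2\pi i(c_j+b_j)/n}.\tag{14}$$
This is a hypergeometric monodromy group [14]. Multiplying $A$ and $B$ by a common phase $\phi$ does not change the brane monodromies $T_j=A^jTA^{-j}$.

Write $Tx=x+\Omega(x,u_0)u_0$, and put $u_j=A^ju_0$ and $\Omega_j=\Omega(u_j,u_0)$. By irreducibility, $u_0,\dots,u_q$ is a basis. Since $B-A$ has rank one, the characteristic polynomials satisfy
$$\frac{p_B(x)}{p_A(x)}=1-\sum_{j\ge1}\Omega_j\,x^{-j}.\tag{15}$$
If $p_A,p_B\in\mathcal O[x]$, then $A$ is an automorphism of $M=\bigoplus_{j\le q}\mathcal Ou_j$ and all $\Omega_j$ lie in $\mathcal O$. The hypotheses on (9) then hold. Table 2 lists six such cases.

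| | $c$ | $b$ | $\phi$ | $p_A$ | $p_B$ |
|---|---|---|---|---|---|
| $X_2$ | $1$ | $\frac16$ | $i$ | $x^2+1$ | $x^2-x+1$ |
| $X_{12}$ | $4$ | $1$ | $e^{2\pi i/3}$ | $x^2+x+1$ | $x^2+1$ |
| $X_{24}$ | $8$ | $2$ | $e^{2\pi i/3}$ | $x^2+x+1$ | $x^2+1$ |
| $X_3$ | $1,2$ | $\frac27,\frac17$ | $1$ | $x^3-1$ | $x^3-\bar\eta x^2+\eta x-1$ |
| $X_5$ | $1,2,3$ | $\frac12,\frac13,\frac16$ | $e^{2\pi i/5}$ | $x^4+x^3+x^2+x+1$ | $(x^2-1)(x^2+\sqrt{-3}\,x-1)$ |
| $X_7$ | $1,3$ | $1,1$ | $e^{2\pi i/7}$ | $x^3-\eta x^2+\bar\eta x-1$ | $x^3-\bar\eta x^2+\eta x-1$ |

*Table 2. The solution $X_n$ has $n$ branes. Here $\eta=(-1+\sqrt{-7})/2$.*

Equation (15) gives the following embeddings.

- For $X_2$, $X_{12}$ and $X_{24}$ we have $\Omega_1=1$, and the monodromies lie in $SL(2,\mathbb Z)$. These are familiar seven-brane solutions. Two of them can occupy the two factors of ${\rm Spin}(2,2)$, as in [5]. We denote this by $\times$, and it gives $\ell=\lambda+\lambda'$, $r=|\lambda-\lambda'|$.
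- For $X_3$ we have $\Omega_1=\bar\eta$ and $\Omega_2=-\eta$. So $\Omega_2-\Omega_1=1$, and (11) gives $d=4$.
- For $X_5$ we have $\Omega_1=1-\sqrt{-3}$ and $\Omega_2=2+\sqrt{-3}$. Their norms, 4 and 7, are coprime, so (11) gives $d=6$.
- For $X_7$ take $\omega=\eta$. Then $\Omega_1=-1-2\omega$, so $u_1\cdot\omega u_0=1$. These two null vectors span a copy of $II_{1,1}$ whose complement has rank four. Hence $d=5$.

### 5.3 A closed solution with four supercharges

The last entry needs three grades. Let $E^p=\langle e_p\rangle$ for $p=1,0,-1$, with
$$\theta e_1=\frac{z^2dz}{z^6-1}\,e_0,\qquad\theta e_0=\frac{z^2dz}{z^6+1}\,e_{-1},\qquad|e_p|\sim|z|^{-p}.\tag{16}$$
The only non-zero proper invariant subbundles are $\langle e_{-1}\rangle$ and $\langle e_0,e_{-1}\rangle$. Both have degree $-1$, so the bundle is stable. The field $\theta$ is regular at infinity, and (7) gives $\delta=4\pi$. We obtain a closed solution $Y$ with twelve cores, for which $\ell=(1,1)$ and $r=0$.

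It remains to prove that its charges are elementary. The rotation $z\mapsto e^{i\pi/6}z$ exchanges the two one-forms in (16), up to phases. It therefore maps the Higgs bundle to its dual. By uniqueness, this isomorphism is isometric and flat. Composing it with $h$ gives an antilinear map $A$ on the fibre at $z=0$, with
$$h(Ax,Ay)=\overline{h(x,y)} .$$
This map preserves the line $\langle e_0\rangle$. Let $T_j$ be the monodromy around $e^{i\pi j/6}$, reached along a straight ray. Replacing $A$ by its inverse if necessary, we have $T_{j+1}=AT_jA^{-1}$.

The square $A^2$ covers the rotation by $\pi/3$, which reverses the sign of $\theta$. By stability it is proportional to $\operatorname{diag}(-1,1,-1)$. An antiunitary map of a line squares to one, so $A^2=\operatorname{diag}(-1,1,-1)$.

Choose the sign of $h$ and the scale of $u_0$ so that $T_0x=x+ih(x,u_0)u_0$. With $u_j=A^ju_0$ we then have
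$$T_jx=x+(-1)^j\,i\,h(x,u_j)\,u_j .\tag{17}$$
Split $u_0=u_++u_-$ into eigenvectors of $A^2$, and fix its phase so that $Au_+=u_+$. Since $u_0$ is null,
$$s:=h(u_+,u_+)=-h(u_-,u_-).$$
From $A^2u_-=-u_-$ we get $h(Au_-,u_-)=0$. It follows that $u_{j+4}=u_j$ and $u_3=u_0-u_1+u_2$, and that
$$h(u_j,u_{j+1})=s,\qquad h(u_j,u_{j+2})=2s .\tag{18}$$

To determine $s$, descend to the plane $w=z^6$. The frame $z^3e_1,\ e_0,\ z^3e_{-1}$ has exponents $\frac13,0,\frac23$ at $w=\infty$. By (S3), the monodromy around a large circle has trace zero. This monodromy is the product of $T_0$, $T_1$ and $A^2$. For either cyclic order, (17) and (18) give the trace
$$-1+2is-2is+s^2 .$$
Hence $s=\pm1$.

The vectors $u_0,u_1,u_2$ thus form a basis of a $\mathbb Z[i]$-lattice on which $\Omega=ih$ is integral, and $\Omega(u_1,u_0)$ is a unit. By (11), the twelve branes are elementary in ${\rm Spin}(4,4;\mathbb Z)$.

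### 5.4 Counting the supercharges

Table 3 applies (8) and statement (b) to these solutions. The symbol $\oplus$ denotes superposition in orthogonal sublattices. Together with the ranges of $d$ given above, the table realizes every entry of Table 1.

| solution | $d$ | $\delta$ | $\ell$ | $r$ | supercharges |
|---|---|---|---|---|---|
| $X_{24}$ | 2 | $4\pi$ | $2$ | $2$ | 16 |
| $X_7$ | 5 | $4\pi$ | $2$ | $1,1$ | 12 |
| $X_{12}\times X_{12}$ | 2 | $4\pi$ | $2$ | $0$ | 8 |
| $Y$ | 4 | $4\pi$ | $1,1$ | $0$ | 4 |
| $X_2$ | 2 | $\pi/3$ | $\frac16$ | $\frac16$ | 16 |
| $X_3$ | 4 | $6\pi/7$ | $\frac37$ | $\frac27,\frac17$ | 12 |
| $X_5$ | 6 | $2\pi$ | $1$ | $\frac12,\frac13,\frac16$ | 10 |
| $X_2\times X_2$ | 2 | $2\pi/3$ | $\frac13$ | $0$ | 8 |
| $X_3\oplus X_2$ | 6 | $25\pi/21$ | $\frac37,\frac16$ | $\frac27,\frac17,\frac16$ | 6 |
| $(X_2\times X_2)\oplus X_2$ | 4 | $\pi$ | $\frac13,\frac16$ | $\frac16$ | 4 |
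| $(X_2\times X_2)\oplus X_2\oplus X_2$ | 6 | $4\pi/3$ | $\frac13,\frac16,\frac16$ | $\frac16,\frac16$ | 2 |

*Table 3. The first four solutions are closed and the others are open.*

The rows with 12, 10 and 6 supercharges conflict with the list in [9], and the row with 6 also conflicts with [10]. The reason is as follows. In [9] one counts the solutions of $\gamma(\bar\zeta)P=0$ at a point, and notes that the curvature of the connection in (3) annihilates them. This does not imply that parallel transport preserves them.

In $X_3$ and $X_7$, for example, $P$ lies in the minimal nilpotent orbit, so the algebraic equation has eight solutions at a generic point. Two of them depend on the direction of $\theta e_0$ inside $E^0$. That direction is not parallel, because the monodromy is irreducible, and only six solutions extend to Killing spinors. The nilpotent orbits of [9] therefore give an upper bound on the supersymmetry, which need not be attained.

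## 6. Conclusions

We have extended the classification of [1] from single half-supersymmetric branes to the supersymmetry of arbitrary finite-energy systems. The central charge $Z$ takes values in the $\mathbf{120}$ that appears in the counting of [1]. It obeys a BPS bound although the solutions are not asymptotically flat. It also fixes the number of Killing spinors and the spectrum of the total monodromy. This leads to the complete list in Table 1 and to the sharp gap $\delta\ge\pi/3$.

Two of the solutions give four-dimensional Minkowski vacua when placed in $D=6$. The solution $X_7$ closes the transverse sphere with only seven elementary branes and has $\mathcal N=3$ supersymmetry. Vacua with $\mathcal N=3$ are known from other constructions, such as flux compactifications [15]. The solution $Y$ is an $\mathcal N=1$ T-fold with twelve solitonic branes.

Our results concern two-derivative supergravity with quantized charges, and we have not studied string corrections. Unresolved orientifold planes and other cores with non-unipotent monodromy are outside our hypotheses. Finally, we have found all possible amounts of supersymmetry, but we have not listed all solutions that have a given amount. In particular, we do not know whether every closed supersymmetric configuration contains at most 24 elementary branes.
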